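# Log-Linear Learning in Near-Potential Network Games: Exponential Fragility and a Sharp Limit on Rationality

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a potential game, log-linear learning maximises the potential as the rationality $\beta$ grows, and much of utility design rests on this fact. Real incentives follow a potential only up to an error $\delta$, and the standard guarantee for that case multiplies $\delta$ by the number of action profiles. This paper determines what survives on networks with bounded degrees and bounded action sets. The high-rationality limit does not survive. On every connected network of $N$ agents there is a pairwise potential game in which changing one agent's payoff on one edge by $2^{-N}$ makes every stochastically stable profile lose a constant amount of potential per agent. Moderate rationality does survive on planar networks, and on all hyperfinite ones: there the loss per agent tends to zero with $\delta$, uniformly in $N$. On large connected networks of bounded cutwidth, such as lines and rings, the two results match. The worst-case loss per agent is of order $1/\beta$ until $\beta$ reaches order $\log(1/\delta)$, and of order one afterwards, so the best achievable loss is $\Theta(1/\log(1/\delta))$. Some condition on the network is needed: on certain bounded-degree networks, an error of $O(1/N)$ causes a constant loss at every rationality.

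## I. Introduction

Distributed systems are often controlled by giving the agents payoffs that form a potential game [2] and letting them run log-linear learning [3], [4]. The stationary law is then the Gibbs law of the potential. As the rationality $\beta$ increases, it concentrates on the maximisers of the potential, whatever the network and however many agents there are. The design rule that follows is to make $\beta$ as large as the available time permits.

An exact potential requires every interaction to be reciprocal, and this rarely holds. Lin, Lan, Nguyen and Kawahara [1] show that a single conflict over priority already destroys it. They compute the harmonic component [5] that a potential surrogate discards, and they describe its effect on log-linear learning as $\beta\to0$. Designers, however, work at large $\beta$. The general result in that regime is due to Candogan, Ozdaglar and Parrilo [6]: if all payoff differences are within $\delta$ of those of a potential, the stochastically stable profiles maximise the potential up to $4\delta(|S|-1)$. Here $|S|$ is the number of profiles, so the bound is informative only when $\delta$ is exponentially small in the number of agents.

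Three questions follow. *Is there a guarantee that does not deteriorate with the number of agents? Can a tiny error really be amplified exponentially? Which rationality should a designer choose?* We answer them for potentials that are sums of bounded pairwise terms on a network.

*Guarantee.* Suppose that the network can be cut into bounded pieces by removing a small fraction of its edges. Then the error that log-linear learning tolerates at a fixed rationality is independent of $N$ (Theorem 1). The error may be non-local and need only be small in mean square. For pairwise games it is controlled by the harmonic energy per agent.

*Amplification.* The exponential factor in [6] is real, on every connected network (Theorem 2). The agents can be arranged as a binary counter. One agent receives a tiny bonus each time it advances the counter, and exponentially many advances add up to a force that drags the whole network away from the optimum.

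*Design.* On large networks of bounded cutwidth, the best rationality is of order $\log(1/\delta)$. Exceeding it by a constant factor raises the worst-case loss to a constant (Theorem 3). On some other networks no rationality works (Theorem 4).

The main contributions are the following.

1. *Exponential fragility of stochastic stability* (Theorem 2). It occurs for pairwise games with bounded payoffs and bounded action sets, on every connected network of bounded degree.
2. *A guarantee at every rationality that is uniform in $N$* (Theorem 1, Corollary 1). It holds from every initial profile, after a number of revisions per agent that is also independent of $N$.
3. *A sharp limit and its boundary* (Theorems 3 and 4). The upper and lower bounds agree up to constants for bounded cutwidth, and no uniform guarantee exists for bounded degree alone.

### A. Related Work

*Near-potential games.* The bound of [6] belongs to the entrywise perturbation theory of Markov chains, where a factor equal to the number of states is natural [7]. Lim and Shamma [8] study the persistence of stochastic stability under sufficiently small perturbations of a fixed game. Distance from a potential game has also been used as an empirical predictor of convergence [9]. We know of no earlier matching upper and lower bounds for large network games.

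*Relaxation on networks.* Theorem 1 combines two known tools. One is Holley's free-energy method [10]; the stationary form of Lemma 1 appears in work on pseudo-Gibbs sampling [11]. The other is the canonical-path bound in terms of cutwidth [12]. Network structure is known to govern the speed of learning in exact coordination games [13], [14]. Here it governs robustness.

*Driven systems and long paths.* That a weak bias can drive a reversible computation is the idea of Bennett's Brownian computer [15]. Irreversibility is also known to stabilise phases that are only metastable in equilibrium [16], and local search on a line can take exponentially many steps [17]. The erasable registers in Theorem 4 adapt an idea from probabilistically checkable reconfiguration proofs [18], [19].

### B. Organisation and Notation

Section II gives the model and two lemmas. Sections III–V treat the three questions in order, and the two longer proofs are in the appendices. We write $\mathrm{KL}$ for relative entropy and $\mathrm{TV}$ for total variation distance. Logarithms are natural unless a base is shown.

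## II. Model and Problem Statement

### A. Network Potentials and Nearby Games

A *network* is a graph with $N$ vertices (the agents), edge set $E$, maximum degree $d$ and no isolated vertex. Agent $i$ has at most $K$ actions, and $S$ is the set of profiles. A *network potential* is a function
$$\Phi(s)=\sum_{\{i,j\}\in E}\phi_{ij}(s_i,s_j),$$
where each $\phi_{ij}$ takes values in an interval of length one. A term that depends on one agent only is assigned to an incident edge.

For arbitrary payoffs $u_i:S\to\mathbb R$, let
$$\delta_i=\max\big|u_i(s')-u_i(s)-\Phi(s')+\Phi(s)\big|,$$
the maximum being over unilateral moves $s\to s'$ of agent $i$. The game is *$\delta$-close* to $\Phi$ if $\max_i\delta_i\le\delta$; this is the distance used in [6]. We also write $\bar\delta^2=N^{-1}\sum_i\delta_i^2$.

### B. Log-Linear Learning

At each step a uniformly chosen agent $i$ draws a new action from
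$$p_i(a\mid s_{-i})\propto e^{\beta u_i(a,s_{-i})}.$$
Let $\pi_\beta$ be the stationary law. A profile is *stochastically stable* if its stationary probability does not vanish as $\beta\to\infty$. The *loss* of a law $\nu$ on $S$ is
$$\ell(\nu)=\frac{\max\Phi-\mathbb E_\nu\Phi}{N}.$$
When $\delta=0$, the stationary law is the Gibbs law $\mu\propto e^{\beta\Phi}$. The Gibbs variational principle then gives $\ell(\mu)\le(\log K)/\beta$.

### C. Problem Statement

Fix the network and $K$. The designer knows the error level $\delta$ and chooses $\beta$. The worst-case loss and its best achievable value are
$$L(\beta,\delta)=\sup\ell(\pi_\beta),\qquad L^\star(\delta)=\inf_{\beta>0}L(\beta,\delta),$$
where the supremum is over all network potentials and all games $\delta$-close to them. Clearly $L^\star(0)=0$. The problem is to determine $L$ and $L^\star$ when $\delta$ is small but $N$ is large.

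### D. Two Lemmas

The first lemma yields the upper bounds. For a law $\nu$, let $\nu_i$ be the conditional law of $s_i$ given $s_{-i}$, and put
$$\mathcal D(\nu)=\frac1N\sum_i\mathbb E_\nu\,\mathrm{KL}(\nu_i\,\|\,\mu_i).$$

**Lemma 1 (Dissipation).** *Let $\nu^t$ be the law of the profile at step $t$. For every $\nu^0$ and every integer $\tau\ge1$,*
$$\frac1{\tau N}\sum_{t<\tau N}\mathcal D(\nu^t)\le\frac{\beta^2\bar\delta^2}{8}+\frac{\beta d+\log K}{\tau}.$$

*Proof.* The function $\log(p_i/\mu_i)$ has oscillation at most $\beta\delta_i$ in $s_i$. Hoeffding's lemma therefore gives $\mathrm{KL}(p_i\|\mu_i)\le\beta^2\delta_i^2/8$.

A revision by agent $i$ keeps the law of $s_{-i}$ and replaces $\nu_i^t$ by $p_i$. By the chain rule, it changes $\mathrm{KL}(\nu^t\|\mu)$ by $\mathbb E_{\nu^t}[\mathrm{KL}(p_i\|\mu_i)-\mathrm{KL}(\nu_i^t\|\mu_i)]$. Convexity of relative entropy then gives
$$\mathcal D(\nu^t)\le\frac{\beta^2\bar\delta^2}{8}+\mathrm{KL}(\nu^t\|\mu)-\mathrm{KL}(\nu^{t+1}\|\mu).$$
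Sum over $t$ and use $\mathrm{KL}(\nu^0\|\mu)\le\log(1/\min\mu)\le N(\beta d+\log K)$. ∎

The second lemma yields the lower bounds. For a unilateral move $z\to z'$ of agent $i$, let $Q(z,z')=p_i(z_i'\mid z_{-i})$. These are the transition rates when every agent revises at rate one, which leaves the stationary law unchanged.

**Lemma 2 (Leakage).** *Let $\mathcal T\subseteq S$ and $\Psi:\mathcal T\to\mathbb R$. Suppose that every unilateral move inside $\mathcal T$ changes the mover's payoff and $\Psi$ by the same amount. Put*
$$c(z,z')=e^{\beta\Psi(z)}Q(z,z'),\qquad \rho=\max_{z\in\mathcal T}Q(z,\mathcal T^c),\qquad \kappa=\sum_{z\in\mathcal T}e^{\beta\Psi(z)}Q(z,\mathcal T^c).$$
*Let $z_0,\dots,z_l$ be a path of unilateral moves in $\mathcal T$, and let $\mathcal R=\sum_k1/c(z_k,z_{k+1})$. Then $f=\pi_\beta e^{-\beta\Psi}$ satisfies*
$$f(z_0)\le f(z_l)+\rho\mathcal R\qquad\text{and}\qquad f(z_0)\le f(z_l)\,e^{\kappa\mathcal R}.$$

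*Proof.* By hypothesis, $c$ is symmetric on $\mathcal T$. Take a move with $f(z)>f(z')$, and let $U=\{y\in\mathcal T:f(y)\le f(z')\}$. The net stationary flux into $U$ from $\mathcal T\setminus U$ is a sum of positive terms, one of which is $c(z,z')(f(z)-f(z'))$. By stationarity, this net flux is at most the flux from $U$ to $\mathcal T^c$. Hence
$$c(z,z')\big(f(z)-f(z')\big)\le\sum_{y\in U}\pi_\beta(y)Q(y,\mathcal T^c)\le\min\{\rho,\ \kappa f(z')\}.$$
Apply this along the path. ∎

## III. A Guarantee Independent of the Number of Agents

A graph has *cutwidth* at most $w$ if its vertices can be ordered so that at most $w$ edges join any initial segment to the rest. Call a network *$(\eta,R,w)$-decomposable* if its agents can be partitioned into blocks such that:

- each block has at most $R$ agents;
- each block induces a graph of cutwidth at most $w$;
- at most $\eta N$ edges join different blocks.

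**Theorem 1 (Uniform guarantee).** *Let the network be $(\eta,R,w)$-decomposable, and let $\bar\nu$ be the average law over the first $\tau N$ steps. For every game, every $\beta>0$ and every initial profile,*
$$\ell(\bar\nu)\le\frac{\log K}{\beta}+2\eta+dRK\,e^{\beta(2w+d)}\left(\frac{\beta\bar\delta}{2}+\sqrt{\frac{2(\beta d+\log K)}{\tau}}\right).\tag{1}$$
*The same bound without the square root holds for $\ell(\pi_\beta)$.*

*Proof.* Fix any law $\nu$ on $S$.

*Step 1: from single agents to blocks.* Fix a block $B$, ordered with cutwidth at most $w$, and condition on the actions outside it. Let $\lambda$ and $\mu_B$ be the resulting conditional laws of $\nu$ and $\mu$, and let $g=\lambda/\mu_B$. Then
$$2\,\mathrm{TV}(\lambda,\mu_B)\le\sum_{x,y}\mu_B(x)\mu_B(y)\,|g(x)-g(y)|.$$
Turn $x$ into $y$ one coordinate at a time. Just before coordinate $k$ is changed, the configuration is $z=(y_{<k},x_{\ge k})$. Put $\hat z=(x_{<k},y_{\ge k})$.

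The map $(x,y)\mapsto(z,\hat z)$ is a bijection. It affects the sum of the two potentials only through the edges of $B$ that cross the cut before $k$. Hence $\mu_B(x)\mu_B(y)\le e^{2\beta w}\mu_B(z)\mu_B(\hat z)$.

Every action $a$ has $\mu_k(a\mid z)\ge e^{-\beta d}/K$. After summing over $\hat z$, the contribution of coordinate $k$ is therefore at most $Ke^{\beta(2w+d)}$ times
$$\sum_{z,a}\mu_B(z)\,\mu_k(a\mid z)\,|g(z)-g(a,z_{-k})|\le4\,\mathbb E_\lambda\mathrm{TV}(\nu_k,\mu_k).$$
The last inequality follows by inserting the $\mu_k$-average of $g$ and using the triangle inequality. Thus
$$\mathrm{TV}(\lambda,\mu_B)\le2Ke^{\beta(2w+d)}\sum_{k\in B}\mathbb E_\lambda\mathrm{TV}(\nu_k,\mu_k).\tag{2}$$

*Step 2: from blocks to the loss.* Shift the edge terms into $[0,1]$, and let $s^\star$ maximise $\Phi$. Let $\Phi_B$ be the sum over edges meeting $B$, and $\Phi_B^{\rm in}$ the sum over edges inside $B$. The variational principle and $0\le\Phi_B\le dR$ give
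$$\mathbb E_\lambda\Phi_B\ge\Phi_B^{\rm in}(s^\star)-\frac{|B|\log K}{\beta}-dR\;\mathrm{TV}(\lambda,\mu_B).$$
Moreover $\sum_B\Phi_B\le\Phi+\eta N$ and $\sum_B\Phi_B^{\rm in}\ge\Phi-\eta N$. Average over the outside actions, sum over blocks, and apply (2) and the inequalities of Pinsker and Jensen:
$$\ell(\nu)\le\frac{\log K}{\beta}+2\eta+dRK\,e^{\beta(2w+d)}\sqrt{2\mathcal D(\nu)}.$$

*Step 3.* Apply this to each $\nu^t$, average over $t$, and use Lemma 1. Letting $\tau\to\infty$ gives the stationary bound. ∎

A family of networks of bounded degree is *hyperfinite* [20] if for every $\eta>0$ there is an $R$ such that each member splits into blocks of size at most $R$, with at most $\eta N$ edges between blocks.

**Corollary 1 (Hyperfinite networks).** *Fix $K$. On a hyperfinite family, $L^\star(\delta)\to0$ as $\delta\to0$, uniformly over the family. On planar networks of bounded degree, $L^\star(\delta)=O\big(1/\sqrt{\log(1/\delta)}\big)$, uniformly in $N$.*

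*Proof.* A block of size $R$ has cutwidth at most $dR$. In (1), choose $\beta$ large and $\eta$ small, and then let $\delta\to0$.

For planar networks, recursive use of the separator theorem [21] gives $\eta=O(d/\sqrt R)$ and $w=O(d\sqrt R)$ for every $R$. With $R=\lceil\beta^2\rceil$, the stationary bound becomes $O(1/\beta)+e^{O(\beta^2)}\delta$. Take $\beta$ to be a small multiple of $\sqrt{\log(1/\delta)}$. ∎

*Remark 1 (Harmonic energy).* Consider a pairwise game with $K$ actions per agent. By [1, Prop. 1], its Hodge potential is pairwise. Its harmonic component is generated by the antisymmetric interactions $\omega^-_{ij}$ and has energy
$$\mathcal E_{\rm harm}=K^{N+1}\sum_i\sum_{j\sim i}\|\omega^-_{ij}\|^2.$$
Take $\Phi$ to be the Hodge potential, with the game scaled to meet our normalisation. Since $\max|\omega^-_{ij}|\le K\|\omega^-_{ij}\|$,
$$\bar\delta^2\le4dK^2\,\frac{\mathcal E_{\rm harm}}{NK^{N+1}}.$$
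The last fraction is the coefficient of $\beta^2$ in the entropy production as $\beta\to0$ [1, Prop. 6]. Through (1), the same number bounds the loss at every rationality.

## IV. Amplification of a Single Error

The factor $e^{\beta(2w+d)}$ makes (1) useless at high rationality. This section shows that the guarantee itself fails there.

**Theorem 2 (Exponential fragility).** *There is an absolute constant $C_1$ such that the following holds on every connected network with $N\ge3$, provided $K\ge8^d$.*

*(a) There are a network potential $\Phi$ and a game with the following properties. All agents but one have payoff $\Phi$. The remaining agent has payoff $\Phi$ plus a term on one edge with values in $[0,2^{-N}]$. Every stochastically stable profile $s$ satisfies*
$$\Phi(s)=\max\Phi-\frac{N-2}{30}.$$

*(b) Let $0<\delta\le1/8$ and $m=\lceil\log_2(d/\delta)\rceil<N$. Then $L(\beta,\delta)\ge1/80$ for every $\beta\ge C_1m$.*

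The games in both parts are pairwise. The game in (a) has at most $8^{2N}$ profiles, so the exponential dependence on $N$ in [6] cannot be avoided.

### A. The Counter

Fix integers $3\le m<n$, and put $b=1/30$ and $\varepsilon=2^{1-m}b$. The counter has *cells* $1,\dots,n$. Cell $k$ holds a symbol $x_k$, which is a residue modulo $7$ or, if $k>m$, possibly the blank $\circ$. We set $x_{n+1}=\circ$. The blank *displays* the integer $0$, and a residue displays every positive integer in its class.

*Link* $k$, for $1\le k\le n$, joins cells $k$ and $k+1$. It is in one of three conditions.

- It is *intact*, at cost $0$, if $x_{k+1}$ displays some $r$ and $x_k$ displays $2r+a_k$ with $a_k\in\{0,1,2\}$. The two symbols then determine the *digit* $a_k$.
- It is *inverted*, at cost $8b$, if $x_k=\circ$ and $x_{k+1}\ne\circ$.
- Otherwise it is *broken*, at cost $6b$.

The potential rewards blanks:
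$$\Phi(x)=b\,\#\{k\le n:x_k=\circ\}-\sum_{k=1}^n\text{cost of link }k.$$
Its maximum is $b(n-m)$, attained when all links are intact and all cells beyond $m$ are blank.

The cells are distributed among agents so that adjacent cells have different owners. An agent's action is the tuple of its symbols. Every agent has payoff $\Phi$, except that the owner of cell $1$ also receives the bonus $\varepsilon a_1$ when link $1$ is intact.

**Proposition 1 (The counter fills up).** *There is an absolute constant $C_0$ such that, for every $\beta>0$, with stationary probability at least $1-C_0^ne^{-\beta b}$ all links are intact and no cell is blank. On this event $\Phi=0$.*

The proof is in Appendix A, and its idea is the following. While all links are intact, the cells represent an integer $r_1=\sum_k2^{k-1}a_k$. A move at cell $1$ changes $r_1$, whereas a move at any other cell is a carry and preserves it. On these configurations the game therefore has the exact potential $\Phi+\varepsilon r_1$.

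The bonus is tiny, but $r_1$ doubles with each further cell in use, so its accumulated effect outweighs the rewards for blanks. Breaking a link can release this effect, but costs more than any obstacle met while counting. At high rationality the counter is thus wound up much faster than it slips.

### B. Proof of Theorem 2

Traverse a spanning tree depth-first, omitting the final return to the root. This gives a sequence of $2N-2$ agents in which consecutive agents are neighbours. Each agent occurs at most $d$ times, and each edge is crossed at most twice. Place one cell at each position of the sequence. Every agent then has at most $8^d$ actions.

For each link $k<n$ of a counter, assign its cost and the reward of cell $k+1$ to the corresponding edge. Assign the cost of link $n$ together with that of link $n-1$. Each crossing carries terms of total range at most $15b$, so each edge has range at most $30b=1$. Hence the construction gives a network potential.

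For (a), use one counter with $n=2N-2$ and $m=N$. The bonus is at most $2\varepsilon\le2^{-N}$. Let $\beta\to\infty$ in Proposition 1.

For (b), cut the sequence into segments with lengths between $2m$ and $4m$, and put a separate counter on each. An agent receives at most $d$ bonuses, so the game is $\delta$-close to the sum of the potentials. Payoffs add over counters, so the logit choice factorises and each counter follows its own log-linear learning.

If $\beta\ge C_1m$ with $C_1$ large, the exceptional probability in Proposition 1 is at most $1/2$. Each counter then loses at least $b(n-m)/2\ge bn/4$ in expectation. The loss per agent is at least $b(N-1)/(2N)$, which is at least $1/80$ because $N\ge4$. ∎

## V. The Limit on Rationality

### A. Networks of Bounded Cutwidth

On these networks, Theorems 1 and 2 match.

**Theorem 3 (Sharp limit).** *Fix $w\ge1$ and $K\ge8^{2w}$. There are positive constants $c,C,\delta_0$, depending only on $w$ and $K$, with the following property. Let $0<\delta\le\delta_0$, and take any connected network of cutwidth at most $w$ with $N\ge2\log_2(1/\delta)$. Then:*

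*(a) $c/\beta\le L(\beta,\delta)\le C/\beta$ for $1\le\beta\le c\log(1/\delta)$;*

*(b) $L(\beta,\delta)\ge1/80$ for $\beta\ge C\log(1/\delta)$;*

*(c) the best achievable loss satisfies*
$$\frac{c}{\log(1/\delta)}\le L^\star(\delta)\le\frac{C}{\log(1/\delta)}.$$

*The lower bounds hold on every connected network of degree at most $2w$ with $N\ge2\log_2(1/\delta)$.*

*Proof.* Cutwidth at most $w$ implies $d\le2w$.

For the upper bound, cut the ordering into consecutive blocks of size $R=\lceil\beta\rceil$, so that $\eta\le w/\beta$. Theorem 1 gives
$$L(\beta,\delta)\le\frac{\log K+2w}{\beta}+2wK\beta^2e^{4w\beta}\delta.$$
If $1\le\beta\le\log(1/\delta)/(8w)$ and $\delta_0$ is small, the second term is at most $1/\beta$.

For the lower bound, give each agent two actions and a private reward $g=1/(2\max\{\beta,1\})$ for one of them. This is an exact potential game. Each agent misses its reward with probability $1/(1+e^{\beta g})>1/3$. Hence, on every network,
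$$L(\beta,\delta)\ge\frac1{6\max\{\beta,1\}}.\tag{3}$$
This proves (a). Part (b) is Theorem 2(b), since $m<2\log_2(1/\delta)$ for small $\delta$.

The upper bound in (c) follows from (a) at the largest permitted $\beta$. The lower bound follows from (3) for $\beta\le C\log(1/\delta)$ and from (b) for larger $\beta$. The constants are adjusted as needed. ∎

For a long line of agents, a worst-case loss of $\epsilon$ per agent can therefore be guaranteed exactly when $\delta\le e^{-\Theta(1/\epsilon)}$. The admissible error does not depend on the length of the line.

### B. Beyond Hyperfinite Networks

The counter slips at moderate rationality because each link is held by only two agents. On a well-connected network, the state of a counter can instead be protected by an error-correcting code. Noise then no longer prevents amplification.

**Theorem 4 (No safe rationality).** *There are constants $d_0,c,C>0$ such that, for infinitely many $N$, there exist a network of degree at most $d_0$, a network potential with $K=4$, and a game $(C/N)$-close to it, for which*
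$$\ell(\pi_\beta)\ge c\qquad\text{for every }\beta>0.$$

The proof is in Appendix B. Here the error depends on the whole profile, as Theorem 1 allows. The first claim of Corollary 1 is therefore false if hyperfiniteness is replaced by bounded degree alone.

## VI. Conclusion

A small distance from a potential game does not make the potential a valid predictor at high rationality. On every connected network, one exponentially weak non-reciprocal interaction can cost a constant amount of potential per agent. On hyperfinite networks the remedy is to keep some noise. For bounded cutwidth, the best rationality is of order $\log(1/\delta)$ and the remaining loss is of order $1/\log(1/\delta)$.

These are worst-case statements. The potentials in the lower bounds are built for the purpose, and the constants have not been optimised. Three questions remain open. On large planar networks, $L^\star(\delta)$ is located only between the orders $1/\log(1/\delta)$ and $1/\sqrt{\log(1/\delta)}$. It is not known whether Theorem 4 holds with pairwise errors. Nor is it known whether uniform robustness fails on every family that is not hyperfinite.

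## Appendix A: Proof of Proposition 1

Write $\pi=\pi_\beta$. An agent's cells are pairwise non-adjacent, so a revising agent resamples them independently. Each cell follows the logit rule for its own *score*: its reward and bonus, minus the costs of its links. A symbol of maximal score is chosen with probability at least $1/8$.

Suppose that the links of a cell are intact. Its current symbol has score at least $0$, and any symbol that spoils one of those links has score at most $-5b$. Hence
$$\Pr(\text{such a cell spoils a link when resampled})\le8e^{-5\beta b}.\tag{4}$$
We may assume $8ne^{-5\beta b}\le1/2$, since otherwise the claim is trivial for large $C_0$. Call a quantity *small* if it is at most $C^ne^{-\beta b}$ for an absolute constant $C$.

### A. Stage 1: Inverted Links Are Rare

Let $I_k$ be the event that link $k$ is inverted. It is empty unless $m<k<n$. We use two comparisons.

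(i) If $x_k=\circ$, then at cell $k+1$ the blank has score at least $b-8b=-7b$. Every residue there has score at most $-8b$.

(ii) If $x_{k-1}$ and $x_{k+1}$ are not blank, then at cell $k$ the blank has score at most $-7b$. A residue that makes link $k$ intact has score at least $-6b$.

By (i), the chain leaves $I_k$ at rate at least $1/8$. It can enter $I_k$ in two ways.

- Cell $k+1$ ceases to be blank while $x_k=\circ$. By (i), this has rate at most $7e^{-\beta b}$.
- Cell $k$ becomes blank while $x_{k+1}\ne\circ$. By (ii), this has rate at most $e^{-\beta b}$, unless $I_{k-1}$ holds.

Balancing the stationary fluxes gives
$$\pi(I_k)/8\le\pi(I_{k-1})+8e^{-\beta b}.$$
By induction, $I=\bigcup_kI_k$ has small probability.

### B. Stage 2: Broken Links Are Rare

Let $U_k$ be the event that some link $j\ge k$ is not intact, with $U_{n+1}=\emptyset$. Put $B_k=U_k\setminus U_{k+1}$ and $B_0=\emptyset$.

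Take a configuration in $B_k\setminus I$. Its blank cells form a final segment. We claim that some symbol of maximal score at cell $k$ makes link $k$ intact.

Every symbol that fails to do so has score at most $-6b$. If $x_{k+1}=\circ$ and $k>m$, the blank repairs the link and has score at least $-5b$. Otherwise cell $k-1$ is absent or not blank, and a residue that repairs the link has score at least $-6b$. This proves the claim.

By (4), the owner's other cells beyond $k$ keep their links intact with probability at least $1/2$. So from $B_k\setminus I$ the chain leaves $U_k$ at rate at least $1/16$.

Conversely, entry into $U_k$ requires a change in a cell $j\ge k$. Estimate (4) applies to that cell unless $j=k$ and the configuration lies in $B_{k-1}$. Thus
$$\frac{\pi(B_k)-\pi(I)}{16}\le\pi(B_{k-1})+8ne^{-5\beta b}.$$
By induction, $U_1$ has small probability.

### C. Stage 3: A Potential on the Intact Configurations

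Let $\mathcal T$ be the set of configurations with all links intact. On $\mathcal T$, define $r_{n+1}=0$ and $r_k=2r_{k+1}+a_k$. Then $x_k$ displays $r_k$.

Consider a change of one cell $k\ge2$ that stays in $\mathcal T$. It changes $r_k$ by at most $2$, and hence $r_{k-1}$ by at most $6$. But $r_{k-1}$ is displayed by the same symbol before and after, so it is unchanged modulo $7$. It is therefore unchanged, and so is $r_1$. A change of cell $1$ alters $r_1$ and $a_1$ by the same amount.

A change of several non-adjacent cells can be made one cell at a time within $\mathcal T$. Hence Lemma 2 applies with
$$\Psi=\Phi+\varepsilon r_1,$$
and (4) gives $\rho\le8ne^{-5\beta b}$.

Let $y\ge m$ be the last cell that is not blank. Then
$$\Phi=b(n-y),\qquad 2^{y-1}\le r_1\le2^{y+1}-2.\tag{5}$$

### D. Stage 4: Counting Meets Only Low Obstacles

Let $x^\star$ be the configuration with all digits equal to $2$. Starting from $x\in\mathcal T$, repeatedly take the first $k$ with $a_k<2$ and increase $r_k$ by one. This raises $a_k$ by one and, if $k>1$, changes $a_{k-1}$ from $2$ to $0$. It is a change of a single cell within $\mathcal T$. The resulting path reaches $x^\star$ in fewer than $8^n$ steps, and $r_1$ and $y$ never decrease along it.

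We claim that every $z$ on the path satisfies
$$\Psi(z)\ge\Psi(x)-2b.\tag{6}$$
This is clear if $y(z)\le y(x)+2$. Otherwise (5) gives $r_1(z)-r_1(x)\ge2^{y(z)-2}$, and
$$\varepsilon\,2^{y(z)-2}=b\,2^{y(z)-m-1}\ge b\,(y(z)-m)\ge b\,(y(z)-y(x)).$$
This proves (6).

Next we bound the rates along the path. At each cell, the symbols that keep its links intact have equal scores, with two exceptions. At cell $1$ they differ by at most $2\varepsilon\le b/2$. At cells $y$ and $y+1$, which have different owners, they differ by at most $b$. Each step therefore has rate at least $8^{-n}e^{-3\beta b/2}$. With (6),
$$\mathcal R\le64^n\,e^{-\beta\Psi(x)+7\beta b/2}.$$
The first inequality of Lemma 2 now yields
$$\pi(x)\le e^{\beta(\Psi(x)-\Psi(x^\star))}+8n\,64^n\,e^{-3\beta b/2}.$$

### E. Assembly

If $x\in\mathcal T$ has a blank cell, then $y(x)<n$. By (5), $r_1(x^\star)-r_1(x)\ge2^n$, so
$$\Psi(x^\star)-\Psi(x)\ge b\,\big(2^{n-m+1}-(n-m)\big)\ge3b.$$
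There are at most $8^n$ such configurations, so their total probability is small. Stage 2 covers all configurations outside $\mathcal T$. ∎

## Appendix B: Proof of Theorem 4

We use the soundness of the linearity test [22]. If $g:\mathbb F_2^r\to\mathbb F_2$ violates $g(j)+g(j')=g(j+j')$ for a fraction $p$ of all pairs $(j,j')$, then $g$ differs from some linear function on at most a fraction $p$ of the points.

Let $n=2^r$ be large, and put $\gamma=10^{-6}$. Identify $\mathbb F_2^r$ with the field of order $n$, and let $T$ be multiplication by a primitive element. The map $h\mapsto h\circ T$ permutes the $n-1$ nonzero linear functions in one cycle.

*Step 1: tests.* Take four *registers* $z^0,\dots,z^3:\mathbb F_2^r\to\{0,1,\circ\}$, indexed modulo $4$. Each entry of each register is an agent. There are three kinds of test.

- *Chain tests:* $z^{k+1}(j)=z^k(j)$ for $k=0,1,2$, and $z^0(j)=z^3(Tj)$.
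- *Linearity tests:* $z^k(j)+z^k(j')=z^k(j+j')$. These form one family for each $k$.
- *Presence tests:* $z^k(j)$ and $z^{k+2}(j')$ are not both blank. These form one family for each of $k=0,1$.

A chain or linearity test is also passed if one of its entries is blank.

*Step 2: the network.* Keep all chain tests. From each of the six other families, sample $Mn$ tests independently and uniformly. For a large constant $M$, Hoeffding's inequality and a union bound over the $3^{4n}$ assignments show the following with high probability: for every assignment, each sample's failure rate is within $\gamma$ of its family's.

Discard every sampled test that has an entry lying in more than $D$ other sampled tests. An entry of a given test lies in at most $4M$ others in expectation. By Markov's inequality, for a large constant $D$, at most $\gamma Mn$ tests are discarded with probability at least $1/2$. Fix an outcome with both properties.

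The retained chain and presence tests are conditions on edges. For each retained linearity test, add an agent whose action is one of the four binary triples of even weight. Join it to the three entries, with the condition on each edge that the entry is blank or equals the corresponding bit. A failed linearity test forces a failed edge condition.

Let $F(s)$ be the number of failed edge conditions. We have $N=\Theta(n)$, and each agent takes part in at most a constant number $D'$ of conditions.

*Step 3: a long passage.* A *label* is a pair $(k,h)$ with $h$ linear. Its successor is $(k+1,h)$ for $k<3$, and $(0,h\circ T)$ for $k=3$. The labels with $h\ne0$ form one cycle of length $4(n-1)$.

A profile *carries* $(k,h)$ if register $k$ is within Hamming distance $n/100$ of $h$, and register $k+1$ is within $n/100$ of the function of the successor. Blanks count as differences.

Distinct linear functions differ at $n/2$ points. The chain tests therefore imply:

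(∗) If $F\le\gamma n$ and two consecutive registers are within $n/50$ of linear functions, then the second label is the successor of the first.

Suppose $F(s)\le\gamma n$. Each of the six families then has failure rate at most $3\gamma$. By the presence tests, one of $z^0,z^2$ and one of $z^1,z^3$ each have a fraction of blanks at most $\sqrt{3\gamma}$. These two registers are consecutive. Replacing their blanks by zeros and applying [22], we find that each is within relative distance $3\gamma+4\sqrt{3\gamma}<1/100$ of a linear function. By (∗), $s$ carries a label.

Now take two profiles with $F\le\gamma n$ that differ in at most $n/100$ agents. In either profile, the registers of both labels are within $n/50$ of the corresponding functions. By (∗), the labels are at most two successor steps apart.

Let $\sigma_0$ be a profile with $F=0$ in which two consecutive registers hold a nonzero label and its successor, and the other two are blank. The label can be advanced by unilateral moves while $F$ stays zero:

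1. Set the test agents of the next blank register according to its intended function.
2. Fill in that register.
3. Blank the oldest register.

Repeating this leads to a profile $\sigma_1$ that carries the label opposite to that of $\sigma_0$ on the cycle.

Let $\mathcal T$ be the component of $\{F\le\gamma n\}$, under unilateral moves, that contains $\sigma_0$. The two labels are $2(n-1)$ steps apart. Hence every path in $\mathcal T$ from $\sigma_0$ to $\sigma_1$ has length at least
$$(n-2)\lfloor n/100\rfloor\ge n^2/200.$$

*Step 4: the game.* Put $\theta=\gamma n/(12N)$, which is bounded below by a positive constant. Define
$$\Phi(s)=-F(s)+\theta\,\#\{i:s_i=(\sigma_0)_i\}.$$
Then $\max\Phi=\theta N$. Dividing all payoffs by a constant makes $\Phi$ a network potential and affects only the constants in the theorem.

For $s\in\mathcal T$, let $W(s)$ be the smaller of $n^2/200$ and the distance from $\sigma_0$ to $s$ within $\mathcal T$. Put $\delta=800\,\theta N/n^2=O(1/N)$, and assume $n$ is large enough that $\delta\le1$. Define $u_i=\Phi$ outside $\mathcal T$, and on $\mathcal T$ let
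$$u_i(s)=\Phi(s)+\delta\Big(W(s)-\min\{W(s'):s'\in\mathcal T,\ s'_{-i}=s_{-i}\}\Big).$$
The bracket lies in $[0,1]$, so the game is $\delta$-close to $\Phi$. Lemma 2 applies with $\Psi=\Phi+\delta W$, and $\Psi(\sigma_1)\ge4\theta N$. An agent's own action changes its payoff by at most $D'+2$, so every move has rate at least $e^{-\beta(D'+2)}/4$.

*Step 5: the stationary law.* Call $s$ *good* if $\Phi(s)>\theta N-\theta^2N/D'$. A good profile differs from $\sigma_0$ in fewer than $\theta N/D'$ agents. Resetting these agents one at a time keeps $F\le\theta N$. Hence $s\in\mathcal T$ and $\Psi(s)\le2\theta N$.

Continue from $\sigma_0$ to $\sigma_1$ with $F=0$, and erase loops. This gives a path from $s$ to $\sigma_1$ of length at most $4^N$ on which $\Psi\ge-\theta N$. Thus
$$\mathcal R\le4^{N+1}e^{\beta(\theta N+D'+2)}.$$
The chain can leave $\mathcal T$ only from a profile with $F>12\theta N-D'$. At such a profile $\Psi\le-7\theta N+D'$, so
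$$\kappa\le N4^Ne^{\beta(-7\theta N+D')}.$$
There is therefore a constant $\beta_0$ such that $\kappa\mathcal R\le1$ for all large $N$ and all $\beta\ge\beta_0$. The second inequality of Lemma 2 gives $\pi_\beta(s)\le e^{1-2\beta\theta N}$ for every good $s$.

After enlarging $\beta_0$, the good profiles have total probability at most $4^Ne^{1-2\beta\theta N}\le1/2$. Hence $\ell(\pi_\beta)\ge\theta^2/(2D')$ for $\beta\ge\beta_0$.

For $\beta\le\beta_0$, each revision disagrees with $\sigma_0$ with probability at least $e^{-\beta_0(D'+2)}/4$. The same bound then holds for each agent's stationary action. So $\ell(\pi_\beta)\ge\theta e^{-\beta_0(D'+2)}/4$. ∎

## References

[1] Z. Lin, J. Lan, A.-T. Nguyen, and Y. Kawahara, "Priority coordination games: Hodge decomposition and a sharp design limit," arXiv:2610.05832, 2026.

[2] D. Monderer and L. S. Shapley, "Potential games," *Games Econ. Behav.*, vol. 14, 1996.

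[3] L. E. Blume, "The statistical mechanics of strategic interaction," *Games Econ. Behav.*, vol. 5, 1993.

[4] J. R. Marden and J. S. Shamma, "Revisiting log-linear learning: Asynchrony, completeness and payoff-based implementation," *Games Econ. Behav.*, vol. 75, 2012.

[5] O. Candogan, I. Menache, A. Ozdaglar, and P. A. Parrilo, "Flows and decompositions of games: Harmonic and potential games," *Math. Oper. Res.*, vol. 36, 2011.

[6] O. Candogan, A. Ozdaglar, and P. A. Parrilo, "Dynamics in near-potential games," *Games Econ. Behav.*, vol. 82, 2013.

[7] C. A. O'Cinneide, "Entrywise perturbation theory and error analysis for Markov chains," *Numer. Math.*, vol. 65, 1993.

[8] Y. Lim and J. S. Shamma, "Robustness of stochastic stability in game theoretic learning," in *Proc. American Control Conf.*, 2013.

[9] M. Bichler, D. Legacci, P. Mertikopoulos, M. Oberlechner, and B. Pradelski, "Characterizing the convergence of game dynamics via potentialness," *Trans. Mach. Learn. Res.*, 2025.

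[10] R. Holley, "Free energy in a Markovian model of a lattice spin system," *Commun. Math. Phys.*, vol. 23, 1971.

[11] K. Takabatake and S. Akaho, "Reconsidering dependency networks from an information geometry perspective," arXiv preprint, 2021.

[12] N. Berger, C. Kenyon, E. Mossel, and Y. Peres, "Glauber dynamics on trees and hyperbolic graphs," *Probab. Theory Relat. Fields*, vol. 131, 2005.

[13] H. P. Young, *Individual Strategy and Social Structure*. Princeton Univ. Press, 1998.

[14] A. Montanari and A. Saberi, "The spread of innovations in social networks," *Proc. Natl. Acad. Sci. USA*, vol. 107, 2010.

[15] C. H. Bennett, "The thermodynamics of computation—a review," *Int. J. Theor. Phys.*, vol. 21, 1982.

[16] C. H. Bennett and G. Grinstein, "Role of irreversibility in stabilizing complex and nonergodic behavior in locally interacting discrete systems," *Phys. Rev. Lett.*, vol. 55, 1985.

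[17] A. Kaznatcheev, D. A. Cohen, and P. G. Jeavons, "Representing fitness landscapes by valued constraints to understand the complexity of local search," *J. Artif. Intell. Res.*, vol. 69, 2020.

[18] S. Hirahara and N. Ohsaka, "Probabilistically checkable reconfiguration proofs and inapproximability of reconfiguration problems," in *Proc. ACM STOC*, 2024.

[19] Karthik C. S. and P. Manurangsi, "On inapproximability of reconfiguration problems: PSPACE-hardness and some tight NP-hardness results," arXiv preprint, 2023.

[20] G. Elek, "The combinatorial cost," *Enseign. Math.*, vol. 53, 2007.

[21] R. J. Lipton and R. E. Tarjan, "Applications of a planar separator theorem," *SIAM J. Comput.*, vol. 9, 1980.

[22] M. Bellare, D. Coppersmith, J. Håstad, M. Kiwi, and M. Sudan, "Linearity testing in characteristic two," *IEEE Trans. Inf. Theory*, vol. 42, 1996.
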